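\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BEF}{\textsc{Bounded Egyptian Fraction}\xspace}
\newcommand{\SEF}{\textsc{Short Egyptian Fraction}\xspace}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\dens}{\operatorname{dens}}

\title{Finding Optimal Egyptian Fractions Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An \emph{Egyptian fraction expansion} writes a rational number
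  $r\in(0,1)$ as a sum of distinct unit fractions.  The two classical
  objectives are to minimize the largest denominator and to minimize the
  number of terms.  The complexity of both has been open.

  We prove that both are hard.  Deciding whether $r$ has an expansion with
  denominators at most $N$ is NP-complete for $N$ written in unary, and the
  least such $N$ is NP-hard to approximate within some constant factor
  greater than one.  This reduction is deterministic and starts from
  3-dimensional matching.  Deciding whether $r$ has an expansion with at
  most $k$ terms is NP-complete under zero-error randomized reductions, for
  every fixed $k\ge2$.  Under such reductions, both objectives are hard to
  approximate within every constant factor below $3/2$.
\end{abstract}

\section{Introduction}

Fibonacci showed in 1202 that every rational number $r\in(0,1)$ can be
written as
\[
  r=\frac1{x_1}+\cdots+\frac1{x_k},
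  \qquad x_1<\cdots<x_k,
\]
with positive integers $x_i$.  His greedy algorithm may use far more terms,
and far larger denominators, than necessary.  Let $D(r)$ be the least
possible value of $x_k$, and let $L(r)$ be the least possible value of $k$.
The problem \BEF asks whether $D(r)\le N$, and the problem \SEF asks whether
$L(r)\le k$.

Throughout, the numerator and denominator of $r$ are written in binary.  The
bound $N$ is written in unary, which only strengthens a hardness result.
Neither problem comes with a list of permitted denominators.  A reduction
must therefore encode its instance in one rational number, and it must
control expansions that use denominators it never intended to offer.

The worst-case values of both quantities are well understood.  Yokota proved
that $D(a/b)\le b(\log b)^{1+o(1)}$ \cite{Yok88}.  Vose proved that
$L(a/b)=O(\sqrt{\log b})$ \cite{Vos85}.  A recent OpenAI preprint improved
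this to the optimal order $O(\log\log b)$ \cite{Ope26}, and Bloom and van
Doorn simplified the proof \cite[Theorem~1]{BvD26}.  These bounds do not
determine the optimum for an individual fraction.

On the algorithmic side, Eppstein surveys many methods for producing
expansions \cite{Epp95}.  Martin and Shi give a branching algorithm that
finds all expansions with denominators in a prescribed set, and thereby
computes $D(r)$ \cite{MS21}.  The exact methods rely on exhaustive search.
Whether $D$ or $L$ can be computed in polynomial time is listed among the
open problems of the subject \cite{Wik}, and we know of no earlier hardness
result for either.  We settle both questions under standard complexity
assumptions.

\begin{theorem}[Main theorem]\label{thm:main}
  \BEF is NP-complete.  Moreover, there is a constant $\varepsilon>0$ such
  that, given $r\in(0,1)$ and a unary integer $N$, distinguishing
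  $D(r)\le N$ from $D(r)>(1+\varepsilon)N$ is NP-hard under deterministic
  polynomial-time many-one reductions.
\end{theorem}

\begin{theorem}[Number of terms]\label{thm:short}
  \SEF belongs to $\mathrm{NP}$.  For every fixed $k\ge2$, deciding whether
  $L(r)\le k$ is NP-hard under zero-error randomized reductions.  Unless
  $\mathrm{NP}=\mathrm{ZPP}$, neither $L$ nor $D$ can be approximated in
  polynomial time within a constant factor less than $3/2$.
\end{theorem}

A \emph{zero-error randomized reduction} is a many-one reduction that is
always correct and runs in expected polynomial time.  We use randomness only
to find large primes in arithmetic progressions.  We do not know how to
remove it from Theorem~\ref{thm:short}.

To prove Theorem~\ref{thm:main}, we attach primes, called \emph{markers}, to
the elements and triples of a 3-dimensional matching instance.  Each triple
has two intended denominators, called \emph{witnesses}, which stand for
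selecting and rejecting it.  Both witnesses account correctly for the marker
of the triple, but they carry different element markers.  The number $r$ is
so small that an expansion can afford little more than one term per triple.
Almost all element markers must then be accounted for by witnesses, and this
yields an almost perfect matching.

The main difficulty is to find witnesses of polynomial size, because the
congruences they must satisfy depend on one another cyclically.  We do not
solve these congruences explicitly.  A pigeonhole argument shows that
suitable pairs of witnesses form a fairly dense hypergraph, and we embed the
source instance in that hypergraph.

Several of our tools come from earlier work.  Kobayashi, Lin, and Swernofsky
\cite{KLS26} keep the numbers in their pinwheel packing reduction small by
using a bounded number of marker primes per integer, and they add filler
terms to make a reciprocal sum exact.  We use both devices, as well as their
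words \emph{marker} and \emph{witness}.  Our filler clears one prime at a
time, as in Martin \cite{Mar00}, by means of binary expansions, as in Stewart
\cite{Ste54}.  The embedding is an algorithmic form of dependent random choice
for hypergraphs \cite{KR06,CFS09}.  For Theorem~\ref{thm:short} we encode a
subset problem by primes in prescribed residue classes, an idea that goes back
to the work of Adleman and Manders on divisors in a residue class
\cite{AM77}.

\paragraph{Organization.}
Section~\ref{sec:model} fixes notation and proves membership in NP.
Section~\ref{sec:reduction} describes the reduction, whose two directions are
verified in Sections~\ref{sec:soundness} and~\ref{sec:completeness}.
Section~\ref{sec:markers} constructs the markers and witnesses, and
Section~\ref{sec:size} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:short} proves Theorem~\ref{thm:short}.
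Appendix~\ref{app:embedding} contains the embedding argument.

\section{The languages and congruences between fractions}\label{sec:model}

\subsection{Instances and expansions}

\begin{definition}[Expansion]
  An \emph{expansion} of a rational number $r\ge0$ is a finite set $S$ of
  positive integers with $\sum_{x\in S}1/x=r$.  We write $L(r)$ for the
  minimum of $|S|$ and, when $r>0$, $D(r)$ for the minimum of $\max S$.
\end{definition}

An instance of \BEF is a reduced fraction $r=a/b\in(0,1)$ together with a
unary integer $N$.  An instance of \SEF is such a fraction together with an
integer $k$.  Every expansion $S$ of $r>0$ satisfies
\begin{equation}\label{eq:count}
  |S|\le r\cdot\max S.
\end{equation}

\begin{proposition}[Membership]\label{prop:np}
  Both \BEF and \SEF belong to $\mathrm{NP}$.
\end{proposition}

\begin{proof}
  For the first problem, a subset of $\{1,\ldots,N\}$ is a certificate.

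  For the second, we show that a shortest expansion $x_1<\cdots<x_l$ has
  polynomial bit length.  Put $b_i=bx_1\cdots x_i$.  For $0\le i<l$, the
  remainder after the first $i$ terms is at least $1/b_i$ and at most
  $l/x_{i+1}$.  Hence $x_{i+1}\le lb_i$ and $lb_{i+1}\le(lb_i)^2$.  Every
  denominator is therefore at most $(lb)^{2^l}$.  Since $l=O(\log\log b)$ by
  \cite{Ope26} and \cite[Theorem~1]{BvD26}, this number has
  $(\log b)^{O(1)}$ bits.
\end{proof}

\subsection{Congruences between fractions}

For a prime $p$ and rational numbers $r,r'$, write $r\equiv_p r'$ if $p$
does not divide the reduced denominator of $r-r'$.  This equivalence relation
respects addition, and $1/x\equiv_p0$ whenever $p\nmid x$.  If $c$ is an
integer and none of the integers $w_1,\ldots,w_j$ is divisible by $p$, then
passing to the common denominator $pw_1\cdots w_j$ gives
\begin{equation}\label{eq:local}
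  \sum_{i=1}^j\frac1{pw_i}\equiv_p\frac cp
  \quad\Longleftrightarrow\quad
  \sum_{i=1}^j w_i^{-1}\equiv c\pmod p.
\end{equation}

\section{Source problem and reduction}\label{sec:reduction}

\subsection{The source problem}

\begin{definition}[Bounded 3-dimensional matching]
  An instance consists of disjoint sets $X,Y,Z$, each of size $n$, and a set
  $\cT\subseteq X\times Y\times Z$ such that every element of
  $E:=X\cup Y\cup Z$ lies in at most three triples.  A \emph{matching} is a
  set of pairwise disjoint triples of $\cT$.  It is \emph{perfect} if it has
  size $n$.
\end{definition}

\begin{theorem}[{Petrank \cite[Theorem~4.4]{Pet94}}]\label{thm:source}
  There is a rational constant $\gamma\in(0,1)$ for which it is NP-hard to
  distinguish instances with a perfect matching from instances in which
  every matching has size at most $(1-\gamma)n$.
\end{theorem}

This formulation, with parts of equal size, is derived from Petrank's in
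\cite[Section~20]{CH26}.  Write $t=|\cT|$, and let $d_e$ be the number of
triples containing $e$.  If some $d_e$ is zero, there is no perfect matching
and our reduction outputs $(r,N)=(1/2,1)$.  We may thus assume that
$1\le d_e\le3$ for all $e$, so that $n\le t\le3n$.  By taking disjoint copies
of the instance, we may also assume that $n$ exceeds any fixed constant.

\subsection{Marker systems}

Let $A\ge3$ be an absolute integer constant, chosen in
Section~\ref{sec:markers}, and put
\[
  \varepsilon=\frac{\gamma}{10^4},\qquad
  y=\lfloor n^{1/3}\rfloor,\qquad
  K=2y^2,\qquad
  P=y^A,\qquad
  Q=P^{20}.
\]
Through Section~\ref{sec:size}, $n$ is sufficiently large in terms of $A$ and
$\gamma$, and implied constants may depend on both.  In particular, $K<P$.
Let $\cL$, $\cP$, and $\cQ$ be the sets of primes in the disjoint intervals
$(y,2y]$, $(P,2P]$, and $(Q,2Q]$, respectively.

\begin{definition}[Marker system]\label{def:system}
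  A \emph{marker system} consists of the following data:
  \begin{itemize}[nosep]
    \item an integer $N$ with $Q^2\le N\le y^2Q^2$;
    \item distinct \emph{element markers} $p_{e,s}\in\cP$ and integers
      $1\le u_{e,s}<p_{e,s}$, for $e\in E$ and $s\in\{0,1\}$;
    \item distinct \emph{triple markers} $q_T\in\cQ$ and positive integers
      $m_{T,0}<m_{T,1}$, for $T\in\cT$.
  \end{itemize}
  The numbers $x_{T,s}:=q_Tm_{T,s}$ are the \emph{witnesses} of $T$.  We
  require the following for all $T\in\cT$ and $s\in\{0,1\}$.
  \begin{enumerate}[label=(M\arabic*),leftmargin=3.2em]
    \item\label{m:shape}
      The number $m_{T,s}$ is $\prod_{e\in T}p_{e,s}$ times a product of
      distinct primes from $\cL$, and $(1-\varepsilon)N<x_{T,s}\le N$.
    \item\label{m:cong}
      We have $m_{T,0}\equiv m_{T,1}\pmod{q_T}$, and
      $x_{T,s}/p_{e,s}\equiv u_{e,s}\pmod{p_{e,s}}$ for each $e\in T$.
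    \item\label{m:element}
      If $e\notin T$ and $i$ is an integer with $|i|\le K$, then
      $p_{e,s}\nmid m_{T,0}+iq_T$.
    \item\label{m:triple}
      Let $T',T''\in\cT\setminus\{T\}$, possibly equal, and let
      $w=iq_{T'}$ and $w'=i'q_{T''}$ with integers $1\le i,i'\le K$.  Then
      \[
        m_{T,0}\not\equiv w
        \quad\text{and}\quad
        m_{T,0}(w+w')\not\equiv ww'\pmod{q_T}.
      \]
  \end{enumerate}
\end{definition}

The first two conditions make the intended expansions work.  The last two
rule out useful substitutes for the witnesses.

\begin{proposition}[Construction of markers]\label{prop:markers}
  For a suitable constant $A$ and all sufficiently large $n$, a marker
  system exists and can be computed in deterministic polynomial time.
\end{proposition}

The proof is deferred to Section~\ref{sec:markers}.

\subsection{The reduction}

Compute a marker system.  Define integers $0\le c_T<q_T$ and
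$0\le c_{e,s}<p_{e,s}$ by
\begin{equation}\label{eq:targets}
  \begin{aligned}
    c_T&\equiv m_{T,0}^{-1} &&\pmod{q_T},\\
    c_{e,1}&\equiv u_{e,1}^{-1} &&\pmod{p_{e,1}},\\
    c_{e,0}&\equiv(d_e-1)u_{e,0}^{-1} &&\pmod{p_{e,0}}.
  \end{aligned}
\end{equation}
These values express that one triple through $e$ should be selected and the
other $d_e-1$ rejected.  Let $G$ be the power of two in $(N/2,N]$, and set
\begin{equation}\label{eq:r}
  r=\sum_{T\in\cT}\frac{c_T}{q_T}
    +\sum_{e\in E}\sum_{s\in\{0,1\}}\frac{c_{e,s}}{p_{e,s}}
    +\frac zG,
\end{equation}
where $z$ is the least integer, possibly negative, for which
$r\ge(1+3\varepsilon)t/N$.  The output of the reduction is $(r,N)$.

Since $1/G<2/N\le\varepsilon t/N$, we have
\begin{equation}\label{eq:r-size}
  \frac{(1+3\varepsilon)t}{N}\le r<\frac{(1+4\varepsilon)t}{N}<1.
\end{equation}
Since the markers are distinct odd primes, we also have
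\begin{equation}\label{eq:r-local}
  r\equiv_{q_T}\frac{c_T}{q_T}
  \qquad\text{and}\qquad
  r\equiv_{p_{e,s}}\frac{c_{e,s}}{p_{e,s}}.
\end{equation}

\section{Soundness}\label{sec:soundness}

Let $S$ be any expansion of $r$ with $\max S\le(1+\varepsilon)N$, and put
$\sigma=6\varepsilon t$.  By \eqref{eq:count} and \eqref{eq:r-size},
\begin{equation}\label{eq:budget}
  |S|\le(1+4\varepsilon)(1+\varepsilon)t\le t+\sigma.
\end{equation}
Every member of $S$ is at most $KQ^2<P^{41}$.  It is therefore divisible by
at most $40$ element markers and by at most two triple markers.  If it is
divisible by two triple markers $q$ and $q'$, it has the form $iqq'$ with
$1\le i\le K$.

Let $S_T=\{x\in S:q_T\mid x\}$.  By \eqref{eq:r-local},
\begin{equation}\label{eq:ST}
  \sum_{x\in S_T}\frac1x\equiv_{q_T}\frac{c_T}{q_T}.
\end{equation}
As $c_T\ne0$, the set $S_T$ is nonempty.  Call $T$ \emph{regular} if $S_T$
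has a single member and no other triple marker divides that member.  We then
call this member the \emph{regular denominator} of $T$.  Distinct regular
triples have distinct regular denominators.

\begin{lemma}[Most denominators are regular]\label{lem:regular}
  All but at most $3\sigma$ members of $S$ are regular denominators.
\end{lemma}

\begin{proof}
  Let each $x\in S$ that is divisible by a triple marker distribute one unit
  of charge equally among the triples whose markers divide it.  A regular
  triple receives charge $1$.  We claim that every other triple $T$ receives
  at least $3/2$.

  Suppose first that some member of $S_T$ has no second triple marker.  It
  gives charge $1$ to $T$.  Since $T$ is not regular, $S_T$ has another
  member, which gives at least $1/2$.

  Otherwise every member of $S_T$ has the form $q_Tw$, where $w=iq_{T'}$,
  $T'\ne T$, and $1\le i\le K$.  Note that $q_T\nmid w$.  If $S_T=\{q_Tw\}$,
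  then \eqref{eq:local} and \eqref{eq:ST} give $m_{T,0}\equiv w\pmod{q_T}$.
  If $S_T=\{q_Tw,q_Tw'\}$ has two members, they give
  $w^{-1}+(w')^{-1}\equiv m_{T,0}^{-1}$, that is,
  $m_{T,0}(w+w')\equiv ww'\pmod{q_T}$.  Both contradict \ref{m:triple}.
  Hence $|S_T|\ge3$, and the claim follows.

  Let $t'$ be the number of triples that are not regular.  Summing the
  charges gives $t+t'/2\le|S|$, so $t'\le2\sigma$ by \eqref{eq:budget}.  The
  number of members of $S$ that are not regular denominators is
  $|S|-(t-t')\le3\sigma$.
\end{proof}

\begin{lemma}[An element marker identifies a witness]\label{lem:witness}
  Let $x$ be the regular denominator of $T$.  If $p_{e,s}\mid x$, then
  $e\in T$ and $x=x_{T,s}$.
\end{lemma}

\begin{proof}
  Write $x=q_Tm$.  By \eqref{eq:ST}, $1/x\equiv_{q_T}c_T/q_T$.  This
  forces $q_T\nmid m$, and then \eqref{eq:local} and \ref{m:cong} give
  $m\equiv m_{T,0}\equiv m_{T,1}\pmod{q_T}$.  All three numbers lie in
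  $(0,KQ]$, so there are integers $i_0,i_1$ with
  \[
    m=m_{T,0}+i_0q_T=m_{T,1}+i_1q_T,
    \qquad |i_0|,|i_1|\le K.
  \]
  Since $p_{e,s}\mid m$, condition \ref{m:element} shows that $e\in T$.
  Therefore $p_{e,s}$ also divides $m_{T,s}$, and hence divides $i_s$.  But
  $|i_s|\le K<p_{e,s}$, so $i_s=0$.
\end{proof}

\begin{proposition}[Soundness]\label{prop:soundness}
  If $D(r)\le(1+\varepsilon)N$, then the source instance has a matching of
  size greater than $(1-\gamma)n$.
\end{proposition}

\begin{proof}
  Take $S$ as above.  Let $\cM$ be the set of regular triples $T$ whose
  regular denominator is $x_{T,1}$.  Call an element $e$ \emph{exceptional}
  if $p_{e,1}$ divides a member of $S$ that is not a regular denominator.
  By Lemma~\ref{lem:regular}, the number $d$ of exceptional elements
  satisfies
  \[
    d\le40\cdot3\sigma=720\varepsilon t\le2160\varepsilon n.
  \]

  Suppose that $e$ is not exceptional and lies in exactly $j$ triples of
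  $\cM$.  By Lemma~\ref{lem:witness}, the multiples of $p_{e,1}$ in $S$ are
  precisely the witnesses $x_{T,1}$ of those $j$ triples.  Combining
  \ref{m:cong} with \eqref{eq:local}, \eqref{eq:targets}, and
  \eqref{eq:r-local}, we obtain
  \[
    j\,u_{e,1}^{-1}\equiv u_{e,1}^{-1}\pmod{p_{e,1}}.
  \]
  Since $0\le j\le3<p_{e,1}$, it follows that $j=1$.

  In particular, $\cM$ covers at least $n-d$ elements of $X$, so
  $|\cM|\ge n-d$.  Delete from $\cM$ the at most $3d$ triples that contain
  an exceptional element.  The remaining triples are pairwise disjoint, and
  their number is at least
  $n-4d\ge(1-8640\varepsilon)n>(1-\gamma)n$.
\end{proof}

\section{Completeness}\label{sec:completeness}

\begin{proposition}[Completeness]\label{prop:completeness}
  If the source instance has a perfect matching, then $D(r)\le N$.
\end{proposition}

\begin{proof}
  Let $\cM$ be a perfect matching.  We remove first the markers and then the
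  primes of $\cL$ from the denominator, leaving a power of two.

  \paragraph{Choice of witnesses.}
  Put
  \[
    W=\{x_{T,1}:T\in\cM\}\cup\{x_{T,0}:T\in\cT\setminus\cM\},
    \qquad
    r_1=r-\sum_{x\in W}\frac1x.
  \]
  The $t$ chosen witnesses are distinct because their triple markers differ.
  Each $q_T$ divides exactly one member of $W$.  For every $e$, the marker
  $p_{e,1}$ divides exactly one member, and $p_{e,0}$ divides exactly
  $d_e-1$.  Thus \ref{m:cong}, \eqref{eq:local}, \eqref{eq:targets}, and
  \eqref{eq:r-local} show that no marker divides the reduced denominator of
  $r_1$.  By \ref{m:shape} and \eqref{eq:r}, that denominator divides
  $G\prod_{\ell\in\cL}\ell$.  Moreover,
  \[
    r_1\ge\frac{(1+3\varepsilon)t}{N}-\frac{t}{(1-\varepsilon)N}
       \ge\frac{\varepsilon t}{N}.
  \]

  \paragraph{Removal of the small primes.}
  For $\ell\in\cL$, let $G_\ell$ be the power of two with
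  $N/2<\ell G_\ell\le N$.  Then $G_\ell\mid G$ and $G_\ell>\ell$.  The odd
  prime $\ell$ divides the denominator of $r_1$ at most once, so there is an
  integer $0\le b_\ell<\ell$ with $r_1\equiv_\ell b_\ell/(\ell G_\ell)$.
  Since $|\cL|\le y$ and $t\ge y^3$,
  \[
    \sum_{\ell\in\cL}\frac{b_\ell}{\ell G_\ell}
      \le\frac{4y^2}{N}\le\frac{\varepsilon t}{N}\le r_1<1.
  \]
  Consequently, there is an integer $0\le b_0<G$ such that
  \begin{equation}\label{eq:filler}
    r=\sum_{x\in W}\frac1x
      +\sum_{\ell\in\cL}\frac{b_\ell}{\ell G_\ell}
      +\frac{b_0}{G}.
  \end{equation}

  \paragraph{Validity of the expansion.}
  Write each $b_\ell$ and $b_0$ in binary.  As $b_\ell<G_\ell$, the fraction
  $b_\ell/(\ell G_\ell)$ becomes a sum of distinct unit fractions with
  denominators of the form $2^i\ell\le N$.  Likewise, $b_0/G$ becomes a sum
  of distinct unit fractions with denominators $2^i\le N$.  Denominators
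  from different sums have different odd parts.  None of them is a witness,
  since none is divisible by a marker.  Hence \eqref{eq:filler} gives an
  expansion of $r$ with all denominators at most $N$.
\end{proof}

\section{Construction of a marker system}\label{sec:markers}

\subsection{An embedding lemma}

An \emph{embedding problem} of order $h$ and width $\nu$ has the following
ingredients.
\begin{itemize}[nosep]
  \item There are nonempty finite sets $V_1,\ldots,V_h$ and a \emph{host}
    $H\subseteq V_1\times\cdots\times V_h$.  Its density is
    $\dens(H)=|H|/\prod_j|V_j|$.
  \item There are disjoint finite sets of \emph{variables} $I_1,\ldots,I_h$
    and a \emph{pattern} $F\subseteq I_1\times\cdots\times I_h$.  Each
    variable occurs in at most three tuples of $F$.  An \emph{assignment}
    gives each variable in $I_j$ a value in $V_j$.
  \item There is a list of \emph{forbidden events}.  Each depends on at most
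    $\nu$ variables and is given by a table of their forbidden joint values.
\end{itemize}
A \emph{solution} is an assignment that maps every tuple of $F$ into $H$ and
avoids every forbidden event.  The probability of an event is taken with
independent uniform values for the variables.

\begin{lemma}[Embedding]\label{lem:embedding}
  For all integers $h\ge0$ and $\nu\ge1$ there is an integer $C=C(h,\nu)\ge1$
  with the following property.  Let $M\ge2$ be an integer.  Suppose that
  $\dens(H)\ge1/M$, that $|I_j|\le M$ for every $j$, and that there are at
  most $M$ forbidden events, each of probability at most $M^{-C}$.  Then a
  solution exists.  For fixed $h$ and $\nu$, one can be found
  deterministically in time polynomial in $M+\sum_j|V_j|$.
\end{lemma}

We prove the lemma in Appendix~\ref{app:embedding}.  Its exponent does not
depend on the sizes of the sets $V_j$, so we may now fix
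\[
  C=C(7,9),\qquad A=10C+3,\qquad M=y^{10}.
\]
With this choice, $M^{-C}=y^3/P$.

\subsection{Many pairs of witnesses}

Call an integer \emph{admissible} if it is the product of three distinct
primes from $\cP$ and $17A+1$ distinct primes from $\cL$.  Given $N$, call a
pair $(q,m)$ \emph{good} if $q\in\cQ$, $m$ is admissible, and
$(1-\varepsilon)N<qm\le N$.  A \emph{switch} is a triple $(q,m,m')$ such that
$(q,m)$ and $(q,m')$ are good, $m<m'$, and $m\equiv m'\pmod q$.

\begin{lemma}[Switches are plentiful]\label{lem:switches}
  There is an integer $N\in[Q^2,y^2Q^2]$ with at least $Q^2$ switches.
\end{lemma}

\begin{proof}
  The interval $(x,2x]$ contains $\Omega(x/\log x)$ primes, and
  $P^3y^{17A+1}=yQ$.  Hence there are
  $\Omega\bigl(yQ^2/(\log y)^{17A+5}\bigr)$ pairs $(q,m)$ with $q\in\cQ$ and
  $m$ admissible.  Their products $qm$ all lie in
  \[
    \bigl(yQ^2,\ 2^{17A+5}yQ^2\bigr]\subseteq[Q^2,y^2Q^2].
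  \]
  The integers in the interval on the left are covered by $O(1)$ intervals
  $((1-\varepsilon)N,N]$ whose right endpoints $N$ are integers in that same
  interval.  For large $y$, one of these values of $N$ has at least $3Q^2$
  good pairs.

  Group its good pairs according to $q$ and the residue of $m$ modulo $q$.
  There are at most $2Q|\cQ|\le2Q^2$ groups.  A group of size $g$ yields at
  least $g-1$ switches, so there are at least $3Q^2-2Q^2$ switches in all.
\end{proof}

Fix such an $N$.  All numbers involved are bounded by a fixed power of $n$.
We can therefore find $N$ and list its switches by exhaustive search in
polynomial time.

\subsection{The host}

We next describe switches by coordinates that display their element markers
and residues.  Put $J=y^2Q/P^{12}=y^2P^8$, so that $P\le J\le Q$, and let
\begin{align*}
  V&=\{(p,u):p\in\cP,\ u\in\{1,\ldots,p-1\}\},\\
  U&=\cQ\times\{1,\ldots,y^2\}\times\{0,\ldots,J-1\}.
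\end{align*}
Then $P|\cP|\le|V|\le2P^2$.  Call a point
\[
  \omega=\bigl((p_1,u_1),\ldots,(p_6,u_6),(q,\lambda,j)\bigr)\in V^6\times U
\]
\emph{proper} if $p_1,\ldots,p_6$ are distinct.  For a proper point, put
$R=(p_1\cdots p_6)^2$.  By the Chinese remainder theorem, there is a unique
integer $0\le\mu<R$ with
\begin{equation}\label{eq:crt}
  \begin{aligned}
    q\mu&\equiv p_iu_i\pmod{p_i^2} &&\quad(i=1,2,3),\\
    q(\mu+\lambda q)&\equiv p_iu_i\pmod{p_i^2} &&\quad(i=4,5,6).
  \end{aligned}
\end{equation}
Neither $R$ nor $\mu$ depends on $j$.  Define
\begin{equation}\label{eq:m-omega}
  m(\omega)=\mu+jR.
\end{equation}
The host $H$ consists of the proper points $\omega$ for which
$(q,m(\omega),m(\omega)+\lambda q)$ is a switch.

\begin{lemma}[The host is dense]\label{lem:host}
  We have $\dens(H)\ge1/(64y^4)$.
\end{lemma}

\begin{proof}
  We show that every switch $(q,m,m')$ comes from a point of $H$.  Since
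  $m'\le N/q\le y^2Q$, we can write $m'=m+\lambda q$ with
  $1\le\lambda\le y^2$.  Let $p_1,p_2,p_3$ be the prime factors of $m$ in
  $\cP$, and let $p_4,p_5,p_6$ be those of $m'$.  These six primes are
  distinct, because a prime of $\cP$ dividing both $m$ and $m'$ would divide
  $\lambda<P$.

  Let $u_i$ be the residue modulo $p_i$ of $qm/p_i$ for $i\le3$, and of
  $qm'/p_i$ for $i\ge4$.  It is nonzero because $qm$ and $qm'$ are
  squarefree.  Then $m$ satisfies the congruences \eqref{eq:crt}, so
  $m=\mu+jR$ for an integer $j$ with $0\le j\le m/R<J$.  This gives the
  required point.

  Hence $|H|\ge Q^2$.  On the other hand,
  $|V^6\times U|\le64P^{12}\cdot Q\cdot y^2\cdot J=64y^4Q^2$.
\end{proof}

\subsection{Embedding the source instance}

\begin{proof}[Proof of Proposition~\ref{prop:markers}]
  We set up an embedding problem of order seven with host $H$.

  \paragraph{The pattern.}
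  The seven sets of variables are
  \[
    X\times\{0\},\quad Y\times\{0\},\quad Z\times\{0\},\quad
    X\times\{1\},\quad Y\times\{1\},\quad Z\times\{1\},\quad \cT.
  \]
  Denote the value of a variable $(e,s)$ by $(p_{e,s},u_{e,s})\in V$, and the
  value of a variable $T$ by $(q_T,\lambda_T,j_T)\in U$.  For every
  $T=(e_1,e_2,e_3)\in\cT$, the pattern contains the tuple
  \[
    \bigl((e_1,0),(e_2,0),(e_3,0),(e_1,1),(e_2,1),(e_3,1),T\bigr).
  \]
  Each variable occurs in at most three tuples.  Let $\omega_T$ be the value
  of the tuple of $T$.  When $\omega_T$ is proper, put
  $m_{T,0}=m(\omega_T)$ and $m_{T,1}=m_{T,0}+\lambda_Tq_T$.

  \paragraph{Repeated markers.}
  For every two distinct variables with values in $V$, and every two with
  values in $U$, we forbid that they receive the same prime.  A uniform
  member of $V$ has any given prime with probability at most
  $2P/|V|\le2/|\cP|$.  For $U$, this probability is $1/|\cQ|$.  Each of these
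  events thus has probability $O((\log y)/P)$.

  \paragraph{Violations of \ref{m:element}.}
  For every $T$, $e\notin T$, and $s$, we forbid the following event: the
  point $\omega_T$ is proper, $p_{e,s}$ is not among its six primes from
  $\cP$, and $p_{e,s}\mid m_{T,0}+iq_T$ for some $|i|\le K$.  This event
  depends on eight variables.

  Fix all coordinates other than $j_T$ in such a way that the first two
  conditions hold.  Then $R$ is invertible modulo $p_{e,s}$.  By
  \eqref{eq:m-omega}, each $i$ excludes one residue class of $j_T$ modulo
  $p_{e,s}$, and so at most $J/P+1\le2J/P$ values.  The event has
  probability at most $2(2K+1)/P$.

  \paragraph{Violations of \ref{m:triple}.}
  For every $T$ and $T',T''\ne T$, we forbid the following event: the point
  $\omega_T$ is proper, $q_T\notin\{q_{T'},q_{T''}\}$, and one of the
  congruences prohibited by \ref{m:triple} holds for $T,T',T''$.  This event
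  depends on at most nine variables.

  Again fix all coordinates other than $j_T$ so that the first two
  conditions hold.  The numbers $w$ and $w'$ in \ref{m:triple} are then
  nonzero modulo $q_T$.  Hence each of the $K+K^2$ congruences holds for at
  most one residue of $m_{T,0}$ modulo $q_T$.  (The second congruence has no
  solution when $q_T\mid w+w'$.)  Since $R$ is invertible modulo $q_T$ and
  $J<q_T$, each congruence excludes at most one value of $j_T$.  The event
  has probability at most $(K+K^2)/J$.

  \paragraph{Application of the lemma.}
  There are $O(n^3)=O(y^9)$ forbidden events, and each has probability
  $O(y^2/P)$.  For large $y$, there are therefore at most $M$ events, each of
  probability at most $y^3/P=M^{-C}$.  Each set of variables has size at most
  $3n\le M$, and $\dens(H)\ge1/M$ by Lemma~\ref{lem:host}.  The sets $V$ and
  $U$, the host, and the tables of the events can all be listed in time
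  polynomial in $n$.  Lemma~\ref{lem:embedding} now finds a solution in
  polynomial time.

  In this solution, all markers are distinct.  Every $\omega_T$ lies in $H$,
  so $(q_T,m_{T,0},m_{T,1})$ is a switch.  By \eqref{eq:crt}, for $e\in T$ we
  have
  \[
    x_{T,s}\equiv p_{e,s}u_{e,s}\pmod{p_{e,s}^2}.
  \]
  In particular, the three primes $p_{e,s}$ with $e\in T$ divide the
  admissible number $m_{T,s}$, so they are exactly its prime factors in
  $\cP$.  This proves \ref{m:shape} and \ref{m:cong}.  Finally, all
  $\omega_T$ are proper and all markers are distinct, so avoiding the last two
  kinds of events gives \ref{m:element} and \ref{m:triple}.
\end{proof}

\section{Output size and proof of the main theorem}\label{sec:size}

The bound produced by the reduction satisfies
\[
  N\le y^2Q^2=y^{40A+2}=n^{O(1)}.
\]
There are at most $9n$ markers, each of size $n^{O(1)}$.  By \eqref{eq:r},
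the denominator of $r$ divides $G$ times their product.  As $0<r<1$, the
fraction $r$ has $O(n\log n)$ bits.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:markers} and the bounds above, the pair $(r,N)$
  can be computed in deterministic polynomial time, with $N$ written in
  unary.  If the source instance has a perfect matching, then $D(r)\le N$ by
  Proposition~\ref{prop:completeness}.  If all its matchings have size at
  most $(1-\gamma)n$, then $D(r)>(1+\varepsilon)N$ by
  Proposition~\ref{prop:soundness}.  Hardness follows from
  Theorem~\ref{thm:source}, and membership in NP from
  Proposition~\ref{prop:np}.
\end{proof}

\section{The number of terms}\label{sec:short}

This section is independent of Sections~\ref{sec:reduction}--\ref{sec:size}
and uses its own notation.

\subsection{Two arithmetic facts}

The first fact is the classical criterion for a sum of two unit fractions.

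\begin{lemma}[Two-term criterion]\label{lem:two}
  A positive reduced fraction $a/b$ equals $1/x+1/x'$ for some positive
  integers $x,x'$ if and only if there are positive integers $u,v$ with
  $uv\mid b$ and $a\mid u+v$.  Given such $u$ and $v$, one can take
  $x'/x=u/v$.
\end{lemma}

\begin{proof}
  Given $u$ and $v$, take $x=\frac bu\cdot\frac{u+v}a$ and
  $x'=\frac bv\cdot\frac{u+v}a$.  Conversely, given $x$ and $x'$, write
  $x=gv$ and $x'=gu$ with $\gcd(u,v)=1$.  Then $aguv=b(u+v)$.  Since $uv$ is
  coprime to $u+v$, it divides $b$.  Since $a$ is coprime to $b$, it divides
  $u+v$.
\end{proof}

The second fact concerns primes.  Barban, Linnik, and Tshudakov \cite{BLT64}
proved the prime number theorem, with an arbitrary power of $\log x$ saved in
the error term, for progressions whose modulus is a power of a fixed odd prime
and is at most $x^{3/8-\eta}$, for any fixed $\eta>0$.  We need the following
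special case, which is unconditional.

\begin{theorem}[Barban--Linnik--Tshudakov]\label{thm:blt}
  Uniformly for $a=3^h$ with $h\ge1$, $3\nmid c$, and $x\ge a^3$, the number
  of primes $p\le x$ with $p\equiv c\pmod a$ is
  \[
    \frac{\operatorname{li}(x)}{\varphi(a)}
      \bigl(1+O((\log x)^{-3})\bigr).
  \]
\end{theorem}

Put $\kappa=h^{-2}$, so that $\kappa\ge(\log x)^{-2}$.  For large $h$,
subtracting two instances of this estimate shows that $(x,(1+\kappa)x]$
contains $\Omega(\kappa x/(a\log x))$ primes congruent to $c$ modulo $a$.  A
uniformly random integer of that class and interval is therefore prime with
probability $\Omega(1/\log x)$.  Repeated sampling with a deterministic
primality test \cite{AKS04} finds such a prime in expected time
$(\log x)^{O(1)}$.

\subsection{Two terms versus three}

We reduce from \textsc{Subset Sum}, which is NP-complete \cite{Kar72}.  An
instance consists of positive integers $\alpha_1,\ldots,\alpha_n$ and a
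target $0\le\tau\le\sum_i\alpha_i$, all in binary.

\begin{proposition}[Two-term gap]\label{prop:gap}
  For every fixed $\delta\in(0,1)$, there is a zero-error randomized
  reduction from \textsc{Subset Sum} that outputs a rational number
  $0<r<\delta$ with the following properties.
  \begin{enumerate}[label=\textup{(\roman*)},nosep]
    \item For a YES-instance, $L(r)=2$ and $D(r)\le(2+\delta)/r$.
    \item For a NO-instance, $L(r)\ge3$ and $D(r)\ge3/r$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We pass to a signed problem and then encode it multiplicatively.

  \paragraph{Allowing signs.}
  Put $B=2\sum_i\alpha_i+4$ and define
  \[
    g_0=\tau+\sum_{i=1}^nB^i,\qquad
    g_i=B^i+\alpha_i,\qquad
    g_{n+i}=B^i\qquad(1\le i\le n).
  \]
  For $\xi_1,\ldots,\xi_{2n}\in\{-1,0,1\}$, we have
  \begin{equation}\label{eq:signed}
    \sum_{j=1}^{2n}\xi_jg_j-g_0
      =\Bigl(\sum_{i=1}^n\xi_i\alpha_i-\tau\Bigr)
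       +\sum_{i=1}^n(\xi_i+\xi_{n+i}-1)B^i.
  \end{equation}
  Every expression in parentheses has absolute value less than $B$.  Hence
  \eqref{eq:signed} vanishes exactly when all these expressions vanish.
  That means $\{\xi_i,\xi_{n+i}\}=\{0,1\}$ for every $i$, and
  $\sum_{i\le n}\xi_i\alpha_i=\tau$.  Thus \eqref{eq:signed} can vanish if
  and only if we have a YES-instance.  When it vanishes, exactly $n$ of the
  $\xi_j$ equal $1$ and the others equal $0$.

  \paragraph{The fraction.}
  Let $h$ be the least integer that is at least $n$, exceeds a sufficiently
  large constant depending on $\delta$, and satisfies
  $3^{h-1}>\sum_{j=0}^{2n}g_j$.  Put $a=3^h$ and $\kappa=h^{-2}$.  Recall
  that $4$ has multiplicative order $3^{h-1}$ modulo $a$.  By sampling, find
  primes
  \[
    \pi_0\equiv-4^{-g_0},\qquad
    \pi_j\equiv4^{g_j}\quad(1\le j\le2n),\qquad
    \pi_{2n+1}\equiv1\pmod a,
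  \]
  with $\pi_0,\ldots,\pi_{2n}\in(a^3,(1+\kappa)a^3]$ and
  $\pi_{2n+1}\in(a^{3(n+1)},(1+\kappa)a^{3(n+1)}]$.  This takes expected
  polynomial time.

  The numbers $g_1,\ldots,g_{2n}$ are distinct and lie in $(0,3^{h-1})$, and
  $\pi_0$ is the only one of the primes that is congruent to $-1$ modulo
  $3$.  Hence the primes are distinct.  Output
  \[
    r=\frac ab,\qquad b=\prod_{j=0}^{2n+1}\pi_j.
  \]
  This fraction is reduced, and $r<1/a<\delta$.  Since $a>1$, we have
  $L(r)\ge2$.

  \paragraph{Soundness.}
  Suppose that $L(r)=2$, and take $u,v$ from Lemma~\ref{lem:two}.  As
  $uv\mid b$, we can write $u/v=\prod_j\pi_j^{\xi_j}$ with
  $\xi_j\in\{-1,0,1\}$.  This product is congruent to $-1$ modulo $a$.
  Reducing modulo $3$ shows that $\xi_0\ne0$.  Exchanging $u$ and $v$ if
  necessary, we may assume $\xi_0=1$.  Then
  \[
    4^{\sum_{j=1}^{2n}\xi_jg_j-g_0}\equiv1\pmod a.
  \]
  The exponent has absolute value less than $3^{h-1}$, so it is zero, and we
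  have a YES-instance.  A NO-instance therefore gives $L(r)\ge3$.  By
  \eqref{eq:count}, it also gives $D(r)\ge3/r$.

  \paragraph{Completeness.}
  For a YES-instance, choose $\xi_1,\ldots,\xi_{2n}$ so that
  \eqref{eq:signed} vanishes, and put
  \[
    u=\pi_0\prod_{j=1}^{2n}\pi_j^{\xi_j},\qquad v=\pi_{2n+1}.
  \]
  These are distinct integers with $uv\mid b$, $u\equiv-1\pmod a$, and
  $v\equiv1\pmod a$.  Since $u$ is a product of $n+1$ of the smaller primes,
  both $u/v$ and $v/u$ are at most
  $(1+\kappa)^{n+1}\le e^{2/h}\le1+\delta$.  Lemma~\ref{lem:two} gives
  $r=1/x+1/x'$ with $x<x'\le(1+\delta)x$, after ordering the two terms.
  Hence $L(r)=2$ and $rD(r)\le rx'\le2+\delta$.
\end{proof}

\subsection{Any fixed number of terms}

\begin{lemma}[Padding]\label{lem:padding}
  Fix a rational number $s\ge0$ and an integer $k\ge0$.  For all
  sufficiently small rational $r>0$,
  \[
    L(s+r)\le k\quad\Longleftrightarrow\quad L(s)+L(r)\le k.
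  \]
\end{lemma}

\begin{proof}
  Fix a shortest expansion of $s$.  If $r$ is smaller than each of its unit
  fractions, then every expansion of $r$ is disjoint from it.  Thus
  $L(s+r)\le L(s)+L(r)$.

  For the other direction, it suffices to show that, for small $r$, every
  expansion of $s+r$ with at most $k$ terms contains an expansion of $s$.  We
  use induction on $k$.  The claim is vacuous for $k=0$ and trivial for
  $s=0$.  Otherwise, the least denominator $x$ of the expansion is at most
  $k/s$, so it ranges over a finite set independent of $r$.  Take $r$ smaller
  than every positive value of $1/x-s$ on this set.  Then $1/x\le s+r$ forces
  $1/x\le s$.  Remove $x$ and apply the induction hypothesis to $s-1/x$ and
  $k-1$.  Only finitely many values of $s-1/x$ occur, so one positive bound
  on $r$ serves for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
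  Membership in NP is part of Proposition~\ref{prop:np}.

  Fix $k\ge2$.  Starting from $0$ and adding $k-2$ sufficiently small unit
  fractions in succession, we obtain from Lemma~\ref{lem:padding} a constant
  $s\in[0,1/2)$ with $L(s)=k-2$.  Apply Proposition~\ref{prop:gap} with a
  constant $\delta<1/2$ so small that Lemma~\ref{lem:padding} holds for $s$,
  $k$, and every $0<r<\delta$.  Then $s+r\in(0,1)$, and $L(s+r)\le k$ exactly
  when the \textsc{Subset Sum} instance is a YES-instance.

  Finally, the gaps in Proposition~\ref{prop:gap} are $3/2$ for $L$ and
  $3/(2+\delta)$ for $D$, where $\delta>0$ is arbitrary.  A polynomial-time
  approximation of either quantity within a constant factor less than $3/2$
  would therefore decide \textsc{Subset Sum} without error in expected
  polynomial time.  This would give $\mathrm{NP}=\mathrm{ZPP}$.
\end{proof}

\appendix
\section{Proof of the embedding lemma}\label{app:embedding}

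We lower the order of the host by passing to the neighborhood of a
well-chosen vertex, as in the dependent random choice arguments of
\cite{KR06,CFS09}.  The additional work is to carry the forbidden events
along and to make every choice deterministic.

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
  We use induction on $h$, for all $\nu$ simultaneously.  For $h=0$, take
  $C=1$.  The host is nonempty, so it contains the empty tuple.  Each event
  has probability $0$ or $1$, and hence $0$.  The empty assignment is a
  solution.

  Now let $h\ge1$.  Put
  \[
    \nu'=\max\{\nu,3h\},\qquad
    C'=C(h-1,\nu'),\qquad
    \delta=(2M)^{-C'},\qquad
    \beta=\frac{\delta}{2M^2},
  \]
  and take $C=2+\nu(2C'+3)+2C'$.  Since $M\ge2$, we have
  $\delta^{-1}\le M^{2C'}$ and $\beta^{-1}\le M^{2C'+3}$.  Therefore
  \begin{equation}\label{eq:C}
    2M\beta^{-\nu}M^{-C}\le\delta.
  \end{equation}

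  \paragraph{Choice of a smaller host.}
  Let $g$ denote an assignment of the variables in
  $I_1\cup\cdots\cup I_{h-1}$.  For $c\in I_h$, define
  \[
    F_c=\{\tau:(\tau,c)\in F\},\qquad
    \Gamma_c(g)=\{v\in V_h:(g(\tau),v)\in H\text{ for all }\tau\in F_c\}.
  \]
  Thus $\Gamma_c(g)$ is the set of values available for $c$.  For
  $z\in V_h$, let $H_z=\{\omega:(\omega,z)\in H\}$, and let $B_c(z)$ be the
  event that $g$ satisfies
  \[
    z\in\Gamma_c(g)\quad\text{and}\quad|\Gamma_c(g)|<\beta|V_h|.
  \]
  This event depends on at most $3(h-1)$ variables.

  For each fixed $g$, the event $B_c(z)$ holds for at most a $\beta$-fraction
  of the values $z$.  The average of $\Pr[B_c(z)]$ over $z$ is therefore at
  most $\beta$.  The average of $\dens(H_z)$ is $\dens(H)$.  Hence some $z$
  satisfies
  \[
    \dens(H_z)-\frac1\delta\sum_{c\in I_h}\Pr[B_c(z)]
      \ge\frac1M-\frac{M\beta}{\delta}=\frac1{2M}.
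  \]
  Fix such a $z$.  Then $\dens(H_z)\ge1/(2M)$.  Since $\dens(H_z)\le1$, we
  also have $\Pr[B_c(z)]\le\delta$ for every $c$.

  \paragraph{The recursive problem.}
  For each original forbidden event $B$, let $B'$ be the event that $g$
  satisfies
  \[
    \Pr[B\mid g]>\frac{\beta^\nu}{2M}.
  \]
  It depends on at most $\nu$ variables.  Markov's inequality and
  \eqref{eq:C} give $\Pr[B']\le\delta$.

  Consider the problem of order $h-1$ and width $\nu'$ with host $H_z$,
  pattern $\bigcup_cF_c$, and forbidden events $B'$ and $B_c(z)$.  Every
  variable still occurs in at most three tuples.  There are at most $2M$
  events, each of probability at most $(2M)^{-C'}$.  The induction hypothesis,
  with $2M$ in place of $M$, provides a solution $g$.

  \paragraph{Extension of the solution.}
  For every $c\in I_h$, the assignment $g$ maps $F_c$ into $H_z$, which means
  that $z\in\Gamma_c(g)$.  As $g$ avoids $B_c(z)$, we obtain
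  $|\Gamma_c(g)|\ge\beta|V_h|$.

  Give each $c\in I_h$ an independent uniform value in $\Gamma_c(g)$.  Every
  resulting assignment maps $F$ into $H$.  An original event $B$ involves at
  most $\nu$ of these variables, and $g$ avoids $B'$.  Thus $B$ now has
  probability at most
  \[
    \beta^{-\nu}\Pr[B\mid g]\le\frac1{2M}.
  \]
  The expected number of forbidden events that occur is at most $1/2$.  Fix
  the variables of $I_h$ one at a time, without increasing the conditional
  expectation of this number.  At the end the number is an integer less than
  one, so the assignment is a solution.

  \paragraph{Running time.}
  Every table, density, and conditional probability above involves a bounded
  number of variables.  Each can be computed exactly by enumerating their
  values.  We find $z$ by trying all members of $V_h$, and the recursion has
  depth $h$.  For fixed $h$ and $\nu$, the total time is polynomial in
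  $M+\sum_j|V_j|$.
\end{proof}

\end{document}
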